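\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the existence of fibered perfect fluid equilibria
without continuous Euclidean symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Drivas, Elgindi and Ginsberg \cite{DEG}:
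for large $m$, a rotational flow in a periodic cylinder persists under any small
$m$--fold symmetric deformation of the wall, as a smooth steady Euler flow with
non-degenerate Bernoulli pressure. Our unknown is a map sending round circles to
streamlines. All orbits are then closed from the outset, and the problem reduces
to one contraction on the straight cylinder. The reflection symmetry and the
monotonicity assumed in \cite{DEG} are not needed.
\end{abstract}

\section{Introduction}

A steady ideal flow in a three-dimensional domain is a vector field $u$, tangent
to the boundary, such that
\begin{equation}\label{euler}
  u\cdot\nabla u+\nabla p=0,\qquad \div u=0 .
\end{equation}
Its Bernoulli pressure $H=\frac12|u|^2+p$ satisfies $u\times\curl u=\nabla H$.
Wherever $\nabla H\neq0$, the flow is therefore fibered by the levels of $H$,
which is the setting of Arnol'd's structure theorem \cite{A66}. Grad \cite{G67}
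conjectured that smooth fibered equilibria are exceptional in the absence of
symmetry.

Lortz \cite{L70} found equilibria without continuous symmetry near harmonic
fields, using a reflection to force the orbits to close. Explicit cylindrical
examples are due to Woolley and to Salat--Kaiser; see \cite{SK95} and the
references in \cite{DEG}. Toroidal counterexamples to Grad's conjecture were
recently obtained by G\'omez-Serrano, Liehr and Taylor \cite{GLT}, Landreman
\cite{La}, de Lacy and Sato \cite{LS}, and Enciso, Pe\~nafiel-Tom\'as and
Peralta-Salas \cite{EPP}, among others. In these recent works the boundary is an
output of the construction. Drivas, Elgindi and Ginsberg \cite{DEG} adapted
Lortz's iteration to a periodic cylinder whose wall is \emph{prescribed}, and
obtained $\nabla H\ne0$ away from a line. We know of no other proof of their
theorem.

Here we prove it in the following, slightly stronger, form. Let $(r,\theta,z)$ be
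cylindrical coordinates on $\mathbb{R}^2\times\mathbb{T}$, where
$\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. Let $u_*=\Omega(r)\,re_\theta$ be a smooth
rotational flow with
\begin{equation}\label{hyp}
  \Omega\neq0\quad\text{and}\quad 2\Omega+r\Omega'\neq0
  \qquad\text{for } 0\le r\le1 .
\end{equation}

\begin{thm}\label{mainthm}
There is $m_0=m_0(\Omega)$ with the following property. Let $m\ge m_0$, and let
$g(\theta,z)$ be any smooth function on $\mathbb{S}^1\times\mathbb{T}$ with
period $2\pi/m$ in $\theta$. For all small $\ve>0$, the cylinder
\[
  D_\ve=\{r\le 1+\ve g(\theta,z)\}\subset\mathbb{R}^2\times\mathbb{T}
\]
carries a $C^\infty$ solution $u$ of \eqref{euler}, tangent to $\pa D_\ve$, such
that:
\begin{enumerate}[(a),itemsep=0pt]
\item $\|u-u_*\|_{C^1(D_\ve)}=O(\ve)$, and $\|u-u_*\|_{C^k(D_\ve)}\to0$ as
  $\ve\to0$ for every $k$.
\item $u$ is $m$--fold symmetric about the axis $\{r=0\}$, vanishes exactly
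  there, and all its other orbits are closed.
\item $\nabla H\neq0$ away from the axis.
\item If $g_\theta$ and $g_z$ are linearly independent, then $(D_\ve,u)$ has no
  continuous Euclidean symmetry. If $g_{\theta\theta}$ and $g_{\theta z}$ are
  linearly independent, then $u$ commutes with no nonzero Killing field, whether
  or not that field is tangent to the wall.
\end{enumerate}
\end{thm}

For example, one may take $\Omega=1+r^2$ and $g=\cos m\theta\cos z$. Theorem 1 of
\cite{DEG} is the case in which $g$ is even in $\theta$ and $\Omega$ is monotone
with $\Omega''(0)\neq0$. The Bernoulli pressure of $u_*$ has
$H_*'=r\Omega(2\Omega+r\Omega')$, so the second condition in \eqref{hyp} says
just that $u_*$ itself satisfies (c). We use it only to prove (c), and it is
automatic when $|\Omega|$ increases. It cannot be omitted for decreasing
profiles: if $\Omega=e^{-2r^2}$, then $H_*$ has an interior maximum off the axis,
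and so does every nearby $H$.

The proof in \cite{DEG} iterates on the velocity. At each step one must show that
the orbits close, build a multivalued travel time and a period function, preserve
parity, and apply a Poincar\'e inequality in H\"older norms along the current
orbits. The limit is taken on half of the domain, and regularity across the plane
of symmetry is recovered afterwards. We iterate instead on a map $\Phi$ which
carries round circles to the orbits, and all of these steps disappear. What
remains is a vector identity (Lemma \ref{lem:euler}), an explicit weighted
average of rotations with norm at most $\pi/m$, and the Schauder estimate for the
div-curl system on the straight cylinder. The constants in \cite{DEG} depend on
the order of differentiability. We add a short argument (Lemma \ref{lem:high}) so
that a single choice of $m$ and $\ve$ gives $C^\infty$.

Several ingredients are borrowed. The use of $1/m$ as the small parameter is the
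idea of \cite{DEG}, and tying $H$ to the period of the orbits goes back to
\cite{L70}. Parametrizing closed field lines by an angle on which the Jacobian
does not depend is classical in plasma physics, and is the starting point of
\cite{GLT,LS}. The formulation closest to ours is that of \cite{EPP}, where the
pulled-back current is required to equal its average over a torus action and the
equation is solved by the Nash--Moser theorem. Reading Cauchy's invariants and the
Jacobian condition as a div-curl system follows Frisch--Zheligovsky \cite{FZ} and
Besse--Frisch \cite{BF}, who treat the initial value problem. That Lagrangian
variables avoid a loss of derivatives is the principle of Ebin--Marsden
\cite{EM}. Our contribution is the choice \eqref{sv} of the frequency of each
orbit, which makes the averaged Euler equation hold identically, and the
substitution \eqref{xi}, which turns the rest into a contraction.

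\section{Steady Euler and Cauchy Invariants}

We work on the straight cylinder $D=\{r\le1\}$. Let $Jx=e_3\times x=re_\theta$,
and let $\pa_\theta=Jx\cdot\nabla$ act on Cartesian components. Denote by $R_t$
the pullback of functions, vector fields and tensors by the rotation $e^{tJ}$. It
commutes with $\nabla$, $\div$ and $\curl$. A field $G$ is \emph{$m$--fold
symmetric} if $R_{2\pi/m}G=G$. Set
\[
  \av{G}=\frac1{2\pi}\int_0^{2\pi}R_tG\,\rmd t,\qquad QG=G-\av{G},\qquad
  LG=\frac{\rmd}{\rmd t}\Big|_{t=0}R_tG .
\]
Thus $L=\pa_\theta$ on functions and $L=\pa_\theta-J$ on vector fields.

Since $u_*$ is smooth, $\Omega$ is a smooth even function, so $\Omega(r)=W(r^2)$
with $W\in C^\infty(\mathbb{R})$ by \cite{W43}. Define
\begin{equation}\label{calH}
  \cH(s)=\int_0^sW(t)\,\big(tW(t)\big)'\,\rmd t,\qquad\text{so that}\qquad
  \cH'(r^2)=\tfrac12\Omega\,(2\Omega+r\Omega').
\end{equation}
To a smooth map $\Phi=x+\xi:D\to\mathbb{R}^2\times\mathbb{T}$ we associate
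\begin{equation}\label{sv}
  s=\av{|\pa_\theta\Phi|^2},\qquad v=W(s)\,\pa_\theta\Phi,\qquad
  A=\sum_iv_i\nabla\Phi_i .
\end{equation}
Here $v$ is the velocity of a particle running around the image of a circle with
frequency $W(s)$, and $\curl A=\sum_i\nabla v_i\times\nabla\Phi_i$ is its Cauchy
invariant. When $\xi=0$ we have $s=r^2$ and $v=A=u_*$.

\begin{lemma}\label{lem:euler}
Suppose that $\Phi$ is an embedding and
\begin{equation}\label{system}
  \pa_\theta\det\nabla\Phi=0,\qquad Q\curl A=0 .
\end{equation}
Then $u=v\circ\Phi^{-1}$ solves \eqref{euler} in $\Phi(D)$, is tangent to the
boundary, and has $H\circ\Phi=\cH(s)$.
\end{lemma}

\begin{proof}
The field $u$ is the pushforward of $W(s)\pa_\theta$ by $\Phi$. The field
$W(s)\pa_\theta$ is tangent to $\pa D$, and it preserves the measure
$\det\nabla\Phi\,\rmd x$ because $s$ and $\det\nabla\Phi$ do not depend on
$\theta$. So $u$ is tangent to the boundary and divergence free.

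Every vector field $B$ satisfies $Jx\times\curl B=\nabla(Jx\cdot B)-LB$. Take
$B=\av{A}$. Then $LB=0$, $\curl B=\curl A$ by \eqref{system}, and
$Jx\cdot B=\av{v\cdot\pa_\theta\Phi}=sW(s)$. Hence
\[
  \sum_i\big(\pa_\theta\Phi_i\,\nabla v_i-\pa_\theta v_i\,\nabla\Phi_i\big)
  =Jx\times\curl A=\nabla\big(sW(s)\big).
\]
Multiplying by $W(s)$ and using $W(s)\pa_\theta v=(u\cdot\nabla u)\circ\Phi$, we
get
\[
  \nabla\tfrac12|v|^2-\sum_i\big((u\cdot\nabla u_i)\circ\Phi\big)\nabla\Phi_i
  =\nabla\big(\cH(s)\big).
\]
By the chain rule, this is \eqref{euler} with $p\circ\Phi=\cH(s)-\frac12|v|^2$.
\end{proof}

It remains to express the shape of the wall. Extend $g$ to a smooth $m$--fold
symmetric function on $\mathbb{R}^2\times\mathbb{T}$ which is independent of $r$
for $r\ge\frac12$, and let the subscript $h$ denote the horizontal part of a
vector. For small $\xi$ and $\ve$, the inclusion $\Phi(\pa D)\subset\pa D_\ve$
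means that $|x_h+\xi_h|^2=(1+\ve g\circ\Phi)^2$ on $\pa D$. With
$\gamma=g+\frac12\ve g^2$, this reads
\begin{equation}\label{wall}
  x_h\cdot\xi=q\quad\text{on }\pa D,\qquad\text{where }\
  q=\ve\,\gamma\circ\Phi-\tfrac12|\xi_h|^2 .
\end{equation}

\section{The Lagrangian iteration}

We now solve \eqref{system} and \eqref{wall}. On $m$--fold symmetric fields,
define
\[
  KG=\frac{m}{2\pi}\int_0^{2\pi/m}t\,R_tG\,\rmd t .
\]
The weight has total mass $\pi/m$, so $\av{KG}=\frac\pi m\av{G}$. Integration by
parts gives $LK=Q$. Therefore $K$ is invertible, with
$K^{-1}=L+\frac m\pi\av{\cdot}$. Our unknown is an $m$--fold symmetric vector
field $w$ on $D$, which determines the displacement by
\begin{equation}\label{xi}
  \xi=\Omega^{-1}Kw,\qquad\text{so that}\qquad \Omega L\xi=Qw .
\end{equation}
Given a smooth $w$, we form $\Phi,s,v,A,q$ as above and set
\[
  f=Q\div w-\Omega\,\pa_\theta\det\nabla\Phi,\qquad F=Q\curl(w-A),\qquad
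  \beta=\Omega K^{-1}q .
\]
We let $\cT w$ be the solution $b$ of the div-curl system
\begin{equation}\label{divcurl}
  \div b=f+c,\quad \curl b=F\quad\text{in }D,\qquad
  b\cdot n=\beta\quad\text{on }\pa D,\qquad \int_Db_3\,\rmd x=0,
\end{equation}
where $n=x_h$ and the constant $c$ is fixed by the divergence theorem. The fields
with curl $F$ are those of the form $Q(w-A)+\nabla\psi+c'e_3$ with $c'$ constant,
so \eqref{divcurl} is a Neumann problem for $\psi$. Thus $b$ exists, is smooth and
is unique. By uniqueness it is $m$--fold symmetric.

A fixed point of $\cT$ solves our problem. Indeed, if $b=w$, then applying $Q$ to
the first two equations in \eqref{divcurl} gives \eqref{system}, and applying
$\Omega^{-1}K$ to the boundary condition gives \eqref{wall}.

We turn to the estimates. Let $\|\cdot\|_k$ be the norm of $C^{k,1/2}(D)$,
computed with Euclidean lengths so that it is invariant under $R_t$. We use the
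classical Schauder estimate
\begin{equation}\label{schauder}
  \|b\|_1\le C\big(\|\div b\|_0+\|\curl b\|_0
  +\|b\cdot n\|_{C^{1,1/2}(\pa D)}+\|b\|_0\big),
\end{equation}
valid for every smooth vector field $b$. See \cite{ADN64,BW97}; a partition of
unity in $z$ transfers it from bounded domains of $\mathbb{R}^3$ to $D$. By
uniqueness and the usual compactness argument, the last term can be dropped when
$\int_Db_3=0$. The solution of the linear system \eqref{divcurl} thus obeys
\begin{equation}\label{low}
  \|b\|_1\le C\big(\|f\|_0+\|F\|_0+\|\beta\|_1\big).
\end{equation}

To reach $C^\infty$, we need a version of \eqref{schauder} for higher derivatives
whose leading constant does not depend on their order. For this we give a small
weight $\delta>0$ to derivatives which may be transverse to the wall. For $k\ge1$,
let
\[
  [G]_k=\sup\|Z_1\cdots Z_kG\|_0,\qquad
  Z_i\in\{\pa_\theta,\pa_z\}\cup\{\delta\,e\cdot\nabla:\ e\in\mathbb{R}^3,\ |e|=1\}.
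\]
This seminorm controls all derivatives of order $k$. It is invariant under $R_t$,
since rotations permute the admissible $Z_i$.

\begin{lemma}\label{lem:high}
There are absolute constants $\delta,C>0$ such that, for all $k\ge1$ and all
smooth $b,\beta$ on $D$ with $b\cdot n=\beta$ on $\pa D$,
\[
  [\nabla b]_k\le C\big([\div b]_k+[\curl b]_k+[\nabla\beta]_k\big)
  +C_k\big(\|b\|_k+\|\beta\|_k\big).
\]
\end{lemma}

\begin{proof}
We work modulo errors bounded by $C_k(\|b\|_k+\|\beta\|_k)$, so that any $k+1$
derivatives may be freely reordered. Apply \eqref{schauder} to $Zb$, where
$Z=Z_1\cdots Z_k$. This gives
\[
  \|Z\nabla b\|_0\le C\Big([\div b]_k+[\curl b]_k
  +\max_{T\in\{\pa_\theta,\pa_z\}}\|n\cdot TZb\|_{C^{0,1/2}(\pa D)}\Big).
\]
If every $Z_i$ is $\pa_\theta$ or $\pa_z$, we may differentiate the boundary
condition and replace $n\cdot TZb$ by $TZ\beta$, whose norm is at most
$C[\nabla\beta]_k$. Otherwise some $Z_i$ equals $\delta\,e\cdot\nabla$. Exchanging
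it with $T$ turns $TZb$ into $\delta Z'(e\cdot\nabla b)$, where $Z'$ is again an
admissible product of length $k$, and the norm is at most $C\delta[\nabla b]_k$.
These constants $C$ depend on neither $k$ nor $\delta$. Take the supremum over
$Z$, and choose $\delta$ small enough to absorb the last term.
\end{proof}

We fix this $\delta$. The following notation lets one computation show that $\cT$
preserves a ball, contracts it, and has a smooth fixed point.

\begin{defn}\label{def:O}
Let $\cB$ be the set of smooth $m$--fold symmetric vector fields with
$\|w\|_1\le1$. For a smooth field $G=G(w)$, write $G=\cO_0(\eta)$ if, for all
$w,w'\in\cB$ and $k\ge1$,
\begin{gather*}
  \|G(w)\|_0\le C\eta,\qquad \|G(w)-G(w')\|_0\le C\eta\,\|w-w'\|_1,\\
  [G(w)]_k\le C\eta\,[\nabla w]_k+P_k(\|w\|_k).
\end{gather*}
Here $C$ depends only on $\Omega$, while the increasing functions $P_k$ may also
depend on $m$ and $g$, but not on $\ve$. Write $G=\cO_1(\eta)$ if both $G$ and
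$\nabla G$ are $\cO_0(\eta)$.
\end{defn}

Clearly $w=\cO_1(1)$. For $j=0,1$ and any fixed smooth function $\phi$, we have
the rules
\begin{alignat}{2}
  \cO_j(\eta)\,\cO_j(\eta')&=\cO_j(\eta\eta'),\qquad&
  \phi\big(x,\cO_j(1)\big)&=\cO_j(1),\label{rule1}\\
  \av{\cO_j(\eta)}&=\cO_j(\eta),\qquad&
  K\,\cO_j(\eta)&=\cO_j(\eta/m).\label{rule2}
\end{alignat}
It suffices to check them for $j=0$ and differentiate once. The rules
\eqref{rule2} hold because $R_t$ preserves $\|\cdot\|_0$ and $[\,\cdot\,]_k$. In
\eqref{rule1}, the first two bounds are the usual ones for products and
compositions in $C^{0,1/2}$. For the third, $Z(GG')$ equals $G\,ZG'+G'\,ZG$ and
$Z\phi(x,G)$ equals $\pa_G\phi(x,G)\,ZG$, up to terms containing only derivatives
of $G,G'$ of order less than $k$. Such terms go into $P_k$, since the bounds of
lower order control $\|G\|_{k-1}$ and $\|G'\|_{k-1}$ by a function of $\|w\|_k$.

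\begin{lemma}\label{lem:small}
If $\ve$ is small enough, depending on $\Omega$, $m$ and $g$, then
\[
  f=\cO_0(1/m),\qquad F=\cO_0(1/m),\qquad \beta=\cO_1(1/m).
\]
\end{lemma}

\begin{proof}
By \eqref{xi} and \eqref{rule2}, $\xi=\cO_1(1/m)$. So $L\xi$ and
$\pa_\theta\xi=L\xi+J\xi$ are $\cO_0(1/m)$. They are also $\cO_1(1)$, because
$L\xi=\Omega^{-1}Qw$.

\emph{The divergence.} Differentiating
$R_t\det\nabla\Phi=\det(I+\nabla R_t\xi)$ at $t=0$ gives
\[
  \pa_\theta\det\nabla\Phi=\cof(I+\nabla\xi):\nabla L\xi=\div L\xi+\cO_0(1/m).
\]
Since $\Omega\div L\xi=Q\div w-\nabla\Omega\cdot L\xi$, we get $f=\cO_0(1/m)$.

\emph{The curl.} We have $\pa_\theta\Phi=Jx+\pa_\theta\xi$ and
$\pa_\theta(Jx)=-x_h$. Integrating by parts in $\theta$,
\[
  s-r^2=\big\langle 2x_h\cdot\xi+|\pa_\theta\xi|^2\big\rangle=\cO_1(1/m),
\]
where we used that $\nabla|\pa_\theta\xi|^2=\cO_0(1/m)\,\cO_0(1)$. Now
$W(s)-W(r^2)$ is $s-r^2$ times a smooth function of $(x,s)$, so
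$W(s)=\Omega+\cO_1(1/m)$. Hence
\[
  v=W(s)\big(Jx+\Omega^{-1}Qw+J\xi\big)=u_*+Qw+\cO_1(1/m),
\]
and therefore
\[
  \curl A=\curl v+\sum_i\nabla v_i\times\nabla\xi_i
  =\curl u_*+Q\curl w+\cO_0(1/m).
\]
Since $Q\curl u_*=0$, we get $F=\cO_0(1/m)$.

\emph{The boundary term.} By the formula for $K^{-1}$,
\[
  K^{-1}q=\ve\Big((\nabla\gamma\circ\Phi)\cdot\pa_\theta\Phi
  +\frac m\pi\av{\gamma\circ\Phi}\Big)
  -\xi_h\cdot\pa_\theta\xi-\frac m{2\pi}\av{|\xi_h|^2}.
\]
The last two terms are $\cO_1(1/m)$. The factor multiplying $\ve$ satisfies the
bounds defining $\cO_1(1)$, except that $C$ depends also on $m$ and $g$. For small
$\ve$, the product is $\cO_1(1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{lem:small}, \eqref{low} and Lemma \ref{lem:high}, there is
$m_0(\Omega)\ge2$ such that the following holds for $m\ge m_0$ and small $\ve$.
The map $\cT$ sends $\cB$ to itself, has Lipschitz constant $\frac12$ in
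$\|\cdot\|_1$, and satisfies
\[
  [\nabla\cT w]_k\le\tfrac12[\nabla w]_k+P_k(\|w\|_k)+C_k\|\cT w\|_k
  \qquad\text{for all }k\ge1 .
\]
The iterates $w_0=0$, $w_{N+1}=\cT w_N$ therefore converge in $\|\cdot\|_1$. If
they are bounded in $\|\cdot\|_k$, the last inequality bounds them in
$\|\cdot\|_{k+1}$. By induction they are bounded in every norm, uniformly in
$\ve$. Their limit $w$ is a smooth fixed point of $\cT$, so \eqref{system} and
\eqref{wall} hold.

At $w=0$ we have $f=0$, $F=0$ and $\|\beta\|_1=O(\ve)$, with a constant depending
on $m$ and $g$. So the fixed point has $\|w\|_1\le2\|\cT0\|_1=O(\ve)$. The fields
$\xi$, $\pa_\theta\xi$ and $v-u_*$ are $\cO_1(1)$ and vanish at $w=0$, whence
\begin{equation}\label{close}
  \|\xi\|_1+\|\pa_\theta\xi\|_1+\|v-u_*\|_1=O(\ve).
\end{equation}
In particular $\Phi$ is $C^1$--close to the identity, and so is an embedding. By
\eqref{wall} it maps $\pa D$ into $\pa D_\ve$, hence onto it, as both are closed
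connected surfaces. Thus $\Phi(D)=D_\ve$, and Lemma \ref{lem:euler} provides a
smooth solution $u$ on $D_\ve$. We check its properties.

(a) The first claim follows from \eqref{close}. By interpolation, $w\to0$ in
every $C^k$ as $\ve\to0$, which gives the second.

(b) The map $\Phi$ commutes with the rotation by $2\pi/m$, so it maps the axis
onto itself. The claims hold for $W(s)\pa_\theta$, since $0\le s\le1+O(\ve)$
gives $W(s)\ne0$. They pass to its pushforward $u$.

(c) The field $\pa_\theta\xi$ vanishes on the axis. So \eqref{close} gives
$\pa_\theta\Phi=r(e_\theta+O(\ve))$ and $\pa_r\pa_\theta\Phi=e_\theta+O(\ve)$.
Hence
\[
  \pa_rs=2\av{\pa_\theta\Phi\cdot\pa_r\pa_\theta\Phi}=2r\big(1+O(\ve)\big)>0
  \qquad\text{for }r>0 .
\]
Also $\cH'(s)\ne0$ by \eqref{hyp} and \eqref{calH}. As $H\circ\Phi=\cH(s)$, this
proves (c). It also shows that, off the axis, the levels of $H$ which do not meet
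the wall are nested invariant cylinders, namely the images under $\Phi$ of graphs
$r=\rho(z)$.

(d) Let $Y\ne0$ be a Killing field commuting with $u$. Its flow preserves the
zero set of $u$, which is the axis. So $Y=c_1\pa_\theta+c_2\pa_z$, and we
normalize $c_1^2+c_2^2=1$. If this flow preserves $D_\ve$, then $Yg=0$, which
proves the first claim. For the second, note that $Y(u\cdot e_r)=0$, and that
$u\cdot e_r=\ve\,u\cdot\nabla g$ on $\pa D_\ve$. Differentiate the latter identity
along $Y+\ve(Yg)\pa_r$, which is tangent to $\pa D_\ve$. By (a), the left side
gives $O(\ve^2)$ and the right side gives $\ve\,\Omega(1)\,Yg_\theta+O(\ve^2)$.
Hence $c_1g_{\theta\theta}+c_2g_{\theta z}=O(\ve)$, with a constant independent of
$c_1,c_2$. For small $\ve$ this contradicts linear independence.
\end{proof}

Finally, when $g$ is even in $\theta$, we recover the parity of the solutions in
\cite{DEG}. Extend $g$ evenly, and call a field even or odd if pullback by
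$x_2\mapsto-x_2$ preserves or reverses it. This pullback anticommutes with $L$ and
commutes with $\av{\cdot}$. So $\xi$ is even exactly when $Qw$ is odd and $\av w$
is even. In that case $f$, $Q(w-A)$ and $Q\beta$ are odd and $\av\beta$ is even.
By uniqueness in \eqref{divcurl}, $Q\cT w$ is then odd and $\av{\cT w}$ is even.
Thus $\xi$ is even at every step of the iteration, and $u$ is odd.

\end{document}
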